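# Trap-Independent Decay of Spin Mixing in a Spin-3/2 Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field simulations of a trapped spin-3/2 Fermi gas have been fitted to an envelope $A(t)=A_0-\gamma t^\alpha$, with a different exponent for each of three traps. We derive the decay from the many-body Schrödinger equation in two controlled limits, and find that the trap only sets the unit of time. At weak coupling in a nonresonant trap, the gas follows a single SO(5) rotor for any ratio of the positive couplings $c_0$ and $c_2$. The error is $O(N^{-1/2}\ln N)$ for the square well and a broad class of smooth wells. At weak spin exchange in a square well or generic confining trap, the same law is exact for every even $N$ and all but a discrete set of interaction strengths, with a rate fixed by Tan's contact. The scaling curve starts quadratically and ends in a $t^{-4}$ tail. Seeded oscillations have a Gaussian envelope. In both cases $\alpha=2$, and $\gamma$ is given explicitly.

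## I. Introduction

A relaxation law is universal when microscopic details enter only through a few scales. Ultracold gases allow such laws to be tested, because confinement and interactions can be varied independently. A clear example is a spin-1 condensate in one spatial mode. At zero field it has a rotor spectrum [1], and its populations relax along one curve for all large particle numbers [2,3]. Fermions must occupy many orbitals, so it is not evident that their spin dynamics can be equally insensitive to the trap.

High-spin Fermi gases nevertheless show collective spin mixing. Long-lived oscillations have been observed in $^{40}$K and described by a single-mode mean-field approximation [4]. Their damping has been attributed to collisions [4,5] and to the many occupied modes [6,7]. Spin 3/2 is the simplest case with spin-changing collisions, and its contact interaction has an exact SO(5) symmetry [8].

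Li and Gu studied this gas with time-dependent Hartree–Fock (TDHF) simulations [9,10]. They fitted the oscillation envelope to $A_0-\gamma t^\alpha$. The exponents were $0.653$ for the infinite square well (ISW), $0.767$ for the harmonic oscillator trap (HOT) and $0.878$ for the Pöschl–Teller potential (PTP). They left open both a derivation of the law and its relation to the single-particle spectrum.

Here we derive the decay law for the Hamiltonian and initial state of Ref. [10], without a mean-field approximation. The outcome differs from those fits: the whole scaling curve, including its exponents, is independent of the trap. We use the frozen-orbital description of Ref. [11], and the idea that exchange interactions lock many spins into one rotor [12,13] with a renormalized moment of inertia [14]. Those rotor reductions are perturbative or approximate. We prove an error bound at finite anisotropy that holds throughout the decay. We then extend the law to strong interactions, where the orbitals are no longer frozen.

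## II. Model and method

We consider $N=2M$ atoms in a one-dimensional potential $V(x)$, with $\hbar$ and the mass set to one. The real orbitals $\varphi_n$ have energies $E_0<E_1<\dots$. Our examples are the ISW of width $L_{\rm ISW}$, the HOT with $V=x^2/2$, and the PTP

$$V=\tfrac12\lambda(\lambda+1)a_{\rm PTP}^2\tanh^2(a_{\rm PTP}x),\qquad a_{\rm PTP}^2=\frac{2}{2\lambda-1}.$$

The PTP levels are $E_n={\rm const}-a_{\rm PTP}^2(\lambda-n)^2/2$, and we take $\lambda\ge2M$.

The Hamiltonian is

$$H=H_0+\sum_{i<j}\delta(x_i-x_j)\,v_{ij},\qquad v=g_0P_0+g_2P_2. \tag{1}$$

Here $H_0$ is spin independent and $P_F$ projects on pair spin $F$. We define $c_0=(g_2+g_0)/2$, $c_2=(g_2-g_0)/2$ and $\bar c=c_0+2c_2$.

The five spin quadrupoles can be chosen as anticommuting Dirac matrices $\Gamma_a$ [8], with $\Gamma_1=5/4-S_z^2$. Let $\Gamma_{ab}=-i\Gamma_a\Gamma_b$ for $a\ne b$. The sums $\sum_a\Gamma_a\otimes\Gamma_a$ and $\sum_{a<b}\Gamma_{ab}\otimes\Gamma_{ab}$ equal $(5,-10)$ for $F=0$, $(-3,-2)$ for $F=2$, and $(1,2)$ on symmetric spin states. With $X$ the spin swap, it follows that

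$$2v=\frac{5g_2+g_0}{8}-\frac{\bar c}{4}\sum_a\Gamma_a\otimes\Gamma_a-\frac{c_0}{4}\sum_{a<b}\Gamma_{ab}\otimes\Gamma_{ab},\qquad P_0=\frac X4-\frac18\sum_{a<b}\Gamma_{ab}\otimes\Gamma_{ab}. \tag{2}$$

Summing $\Gamma_a/2$ and $\Gamma_{ab}/2$ over atoms gives operators $Z_a$ and $L_{ab}$, which together generate SU(4). The $L_{ab}$ generate SO(5) and commute with $H$. We write $\mathbf L^2=\sum_{a<b}L_{ab}^2$.

Two atoms in one orbital have six states, the singlet $e_0$ and the quintet $e_1,\dots,e_5$. On these the generators are

$$G_{AB}=-i(|e_A\rangle\langle e_B|-|e_B\rangle\langle e_A|),\qquad Z_a=G_{0a},\qquad L_{ab}=G_{ab}.$$

For orbital $n$ we have $\mathbf G_n^2=5$ and $\mathbf L_n^2=4(1-|e_0\rangle\langle e_0|)$. For two different orbitals,

$$d_{nn'}\equiv1-\mathbf G_n\cdot\mathbf G_{n'}=1-\Pi_{nn'}+\sum_{A,B}|e_Ae_A\rangle\langle e_Be_B|\ \ge0,$$

where $\Pi_{nn'}$ swaps the two pair states. The common kernel of the $d_{nn'}$ is the irreducible SU(4) multiplet $\mathcal R_M$ of symmetric traceless tensors of rank $M$.

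Both of our limits use a standard form of degenerate perturbation theory. Let $\mathcal A$ be self-adjoint and bounded below. Let the symmetric perturbation $\mathcal B$ be form bounded relative to $\mathcal A$, as contact interactions are in one dimension. Let $\mathcal E$ be a finite-dimensional space of eigenvectors of $\mathcal A$ with energy $E$. Suppose $\mathcal B$ does not connect $\mathcal E$ to the rest of that eigenspace, and let $\mathcal B_{\mathcal E}$ be its compression to $\mathcal E$. Then for $\psi\in\mathcal E$,

$$\big\|e^{-i(\mathcal A+\eta\mathcal B-E)t}\psi-e^{-i\eta t\mathcal B_{\mathcal E}}\psi\big\|\to0\qquad(\eta\to0,\ \eta t\text{ bounded}). \tag{3}$$

No spectral gap is needed. To see this, take $\mathcal B_{\mathcal E}\psi=b\psi$. Then $f=(\mathcal B-b)\psi$ has no component in the eigenspace, so its part $r$ in the window $|\mathcal A-E|\le\epsilon$ vanishes as $\epsilon\to0$. Put $\zeta=-(\mathcal A-E)^{-1}(f-r)$. Then

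$$(\mathcal A+\eta\mathcal B-E-\eta b)(\psi+\eta\zeta)=\eta r+\eta^2(\mathcal B-b)\zeta ,$$

where the last term lies in the dual of the form domain. Since $|(e^{-iyt}-1)/y|\le\min(t,2/|y|)$, the norm in Eq. (3) is at most $|\eta|t\|r\|+O_\epsilon(\eta)$. Letting $\eta\to0$ and then $\epsilon\to0$ proves the claim.

We call a trap *nonresonant* if $\int\varphi_{n_1}\varphi_{n_2}\varphi_{n_3}\varphi_{n_4}=0$ whenever $E_{n_1}+E_{n_2}=E_{n_3}+E_{n_4}$ and $\{n_1,n_2\}\ne\{n_3,n_4\}$. The ISW is nonresonant [11]. A nonzero integral conserves the sum of two signed momenta, and energy conservation then fixes the pair. The PTP is nonresonant for irrational $\lambda$, because energy conservation fixes both $n_1+n_2$ and $n_1^2+n_2^2$.

For a nonresonant trap, scale both couplings to zero with $c_0t$ and $c_2t$ fixed. Equation (3) applies to the states with two atoms in each of the lowest $M$ orbitals. Define $J_{nn'}=\int\varphi_n^2\varphi_{n'}^2\,dx$. Atoms in different orbitals interact through $2J_{nn'}v$, and atoms in the same orbital through $J_{nn}v$. By Eq. (2), the limiting Hamiltonian is, up to a constant,

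$$H_{\rm f}=\frac{\bar c}2\sum_{n\ne n'}J_{nn'}d_{nn'}+c_2\sum_{n,n'}J_{nn'}\mathbf L_n\cdot\mathbf L_{n'}-\frac{c_2}2\sum_nJ_{nn}\mathbf L_n^2. \tag{4}$$

The exact HOT has resonances, as can the PTP at rational $\lambda$. In those cases Eq. (4) is the frozen-orbital approximation. It becomes the exact weak-coupling limit after an arbitrarily small generic deformation of the trap.

The matrix $J$ is positive semidefinite and has positive entries. We will need the quantities

$$h_n=\sum_{n'}J_{nn'},\quad S=\sum_nh_n,\quad T=\sum_nJ_{nn},\quad J_*=\min_{n,n'}J_{nn'},\quad \kappa=\frac{\max_nh_n}{MJ_*}.$$

Positivity gives $S\le MT$. For all three traps,

$$\kappa=O(1),\qquad T/(MJ_*)=O(\ln M). \tag{5}$$

For the ISW this follows from $J_{nn'}=(1+\delta_{nn'}/2)/L_{\rm ISW}$.

We now prove Eq. (5) for a class of smooth wells. Let $V$ be even, twice continuously differentiable and nondecreasing for $x>0$, with $V(0)=0$. Let $x_n$ be the turning point of level $n$. Assume $V'(x)\ge x/K$ and $|V''|\le K$ on $[0,2x_{M-1}+1]$. This includes the HOT. It also includes the PTP with a fixed $K$, because $\lambda\ge2M$ gives $\cosh(a_{\rm PTP}x_{M-1})<2$. The constants implied by $\lesssim$ and $\asymp$ below depend only on $K$.

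The uncertainty principle gives $x_n\gtrsim1$. In the allowed region $p^2\equiv2(E_n-V)\asymp x_n(x_n-|x|)$. Counting nodes by Sturm comparison then gives $x_n^2\asymp n+1$.

The function $\mathcal F=\varphi_n'^2+p^2\varphi_n^2$ obeys $\mathcal F'=-2V'\varphi_n^2$ and vanishes at infinity, while $\mathcal F/p^2$ increases on $(0,x_n)$. Hence $\mathcal F/p^2\asymp\Lambda\equiv\mathcal F(0)/p(0)^2$ for $|x|\le x_n/2$, and this interval carries probability $\lesssim\Lambda x_n$. The same bound holds for $x_n/2\le|x|\le2x_n$, since $\mathcal F(0)=2\int_0^\infty V'\varphi_n^2$. It also holds further out, since $|\varphi_n|$ decreases beyond $x_n$ and decays at a rate $\gtrsim x_n$ beyond $2x_n$. Thus $\Lambda\gtrsim1/x_n$.

The phase defined by $\tan\vartheta=p\varphi_n/\varphi_n'$ satisfies $\vartheta'=p+(p'/p)\sin\vartheta\cos\vartheta$. On $|x|\le x_n/2$ we have $|\vartheta'|\lesssim x_n$. For small $\epsilon$, we also have $\vartheta'\gtrsim x_n$ wherever $|\sin\vartheta|\le\epsilon$. Therefore $\varphi_n^2\ge\epsilon^2\Lambda$ on all but a fraction $O(\epsilon)$ of any subinterval of length $\gtrsim1/x_n$. Normalization now gives $\Lambda\asymp1/x_n$. Applying the lower bound to two levels $n\le n'$ on $|x|\le x_n/2$ gives $J_{nn'}\gtrsim1/x_{n'}$. Hence $J_*\gtrsim M^{-1/2}$.

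For the diagonal terms we use the Liouville–Green variable $y=p^{1/2}\varphi_n$ [15]. The quantity $I=y^2+(y'/p)^2$ has $I(0)\asymp1$, and

$$|(\ln I)'|\le|p^{-1/2}(p^{-1/2})''|\lesssim x_n^{-1/2}(x_n-x)^{-5/2}.$$

Thus $I\lesssim1$ and $\varphi_n^2\lesssim1/p$ up to $x_n-\ell$, where $\ell=\min(x_n^{-1/3},x_n/2)$. At that point $\varphi_n^2\lesssim\ell$ and $\mathcal F\lesssim1/\ell$. Since $\mathcal F$ decreases, $\varphi_n^2\lesssim\ell$ holds up to $x_n$ and therefore beyond it. Past $x_n+\ell$ the orbital decays at a rate $\gtrsim1/\ell$. Integration gives $J_{nn}\lesssim\ln(n+2)/\sqrt{n+1}$, so $T\lesssim\sqrt M\ln(M+1)$.

Finally, comparison with the free heat kernel at imaginary time $1/E_{M-1}$ gives $\sum_{n<M}\varphi_n^2\le e\,(E_{M-1}/2\pi)^{1/2}$. Hence $h_n\lesssim\sqrt M$, and Eq. (5) follows.

## III. Results and discussion

Let $\Psi_0$ be the state with $m=\pm1/2$ filled in each of the lowest $M$ orbitals. We also consider the seeded states

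$$\Psi_\beta=e^{-i\beta Z_2}\Psi_0=\xi_\beta^{\otimes M},\qquad \xi_\beta=(\cos\beta\,e_0+\sin\beta\,e_2+ie_1)/\sqrt2 ,$$

with $0\le\beta<\pi/2$ and $\sigma=\sin\beta$. They lie in $\mathcal R_M$ and satisfy

$$\langle\mathbf L_n^2\rangle=2+2\sigma^2,\qquad\langle\mathbf L_n\cdot\mathbf L_{n'}\rangle=\sigma^2\ \ (n\neq n'),\qquad\langle\mathbf L^2\rangle=2M+M(M+1)\sigma^2. \tag{6}$$

The fraction of atoms with $m=\pm1/2$ is $n_{\pm1/2}=(1+Q)/2$, where $Q=\langle Z_1\rangle/M$.

Reference [10] starts from $e^{-i\theta S_x}\Psi_0$. This rotation commutes with $H$, and $\Gamma_1$ is the axial component of a rank-two tensor. For that state, exactly,

$$n_{\pm1/2}(t)=\tfrac12+\tfrac14(3\cos^2\theta-1)\,Q(t)\big|_{\beta=0}. \tag{7}$$

The decay of Eq. (7) is entirely a correlation effect. The Hartree–Fock field is $2\,{\rm tr}_2[v\,(1\otimes\varrho)]$, where $\varrho(x)$ is the local spin density matrix. Initially $\varrho\propto1+\hat{\mathbf r}\cdot\boldsymbol\Gamma$ for a unit vector $\hat{\mathbf r}$. By Eq. (2), the field is then a combination of $1$ and $\hat{\mathbf r}\cdot\boldsymbol\Gamma$. It acts as a scalar on the occupied spinors, so $\varrho$ keeps its form. TDHF for Eq. (1) therefore gives constant populations for every $\theta$ and every trap. The case $\theta=0$ was noted in Ref. [4].

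It follows that the oscillations in Ref. [10] require an ingredient absent from Eq. (1), such as the quadratic Zeeman term of Ref. [7]. We do not attempt to reproduce their fitted exponents.

We first solve the rotor to which the many-body dynamics will be reduced. Its signal is

$$Q_M^\beta(\tau)=M^{-1}\langle\Psi_\beta|e^{i\tau\mathbf L^2}Z_1e^{-i\tau\mathbf L^2}|\Psi_\beta\rangle .$$

The space $\mathcal R_M$ contains each SO(5) multiplet $l=0,\dots,M$ once, with $\mathbf L^2=l(l+3)$. The operator $Z_1$ is a vector component and is odd under $e_0\to-e_0$, so it changes $l$ by $\pm1$.

Let $\psi_l$ be the components of $\Psi_\beta$, and let $u_l=\langle\psi_{l+1}|Z_1|\psi_l\rangle$. These numbers are real, because complex conjugation combined with $e_1\to-e_1$ preserves $\Psi_\beta$, $Z_1$ and $\mathbf L^2$. Since $u_{l-1}+u_l=\langle\psi_l|Z_1|\Psi_\beta\rangle$, we obtain

$$Q_M^\beta=\frac2M\sum_lu_l\cos[(2l+4)\tau],\qquad Q_M^\beta\cos\tau=\frac1M\big\langle\cos[(2\hat l+3)\tau]\,Z_1\big\rangle. \tag{8}$$

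For $\beta=0$ we have $Z_1\Psi_0=M\Psi_0$, so $u_{l-1}+u_l=M\|\psi_l\|^2$. Let $U$ be an SO(5) rotation with $U_{11}=z$. Each $\psi_l$ is invariant under rotations fixing $e_1$, so

$$\langle\Psi_0|U|\Psi_0\rangle=\Big(\frac{1+z}2\Big)^M=\sum_l\|\psi_l\|^2\,\frac{C_l^{3/2}(z)}{C_l^{3/2}(1)}.$$

Orthogonality and the Rodrigues formula for the Gegenbauer polynomials give

$$\|\psi_l\|^2=\frac{(2l+3)(l+1)(l+2)\,M!\,(M+1)!}{(M-l)!\,(M+l+3)!}.$$

The identity $(l+3)(M-l)+l(M+l+3)=M(2l+3)$ shows that the recurrence is solved by $u_l=\|\psi_l\|^2(l+3)(M-l)/(2l+3)$. With $k=l+2$, the signal is

$$Q_M^0(\tau)=2(M-1)!\,(M+1)!\sum_{k=2}^{M+1}\frac{k(k^2-1)\cos2k\tau}{(M+1-k)!\,(M+1+k)!}. \tag{9}$$

It revives fully at $\tau=\pi$. By Eqs. (6) and (8), it starts as $1-4(M+1)\tau^2$.

For large $M$, put $s=\sqrt M\tau$ and $k=y\sqrt M$. The ratio $(M+1)!^2/[(M+1-k)!(M+1+k)!]$ equals $\prod_{j=1}^k[1-k/(M+1+j)]$. It tends to $e^{-y^2}$ and is at most $e^{-k^2/(2M+2)}$. Dominated convergence gives

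$$Q_M^0\to\Phi(s)=2\int_0^\infty y^3e^{-y^2}\cos(2sy)\,dy={}_1F_1\big(2;\tfrac12;-s^2\big). \tag{10}$$

Expanding the cosine, and integrating by parts, gives the two limits

$$\Phi(s)=1-4s^2+O(s^4),\qquad \Phi(s)=\frac3{4s^4}+O(s^{-6}). \tag{11}$$

Equation (10) is the spin-3/2 counterpart of the condensate law of Refs. [2,3].

A seed produces oscillations. In $\Psi_\beta$, the operator $Z_1$ has mean $M\cos\beta$ and variance $M\sigma^2/2$. Replacing it by its mean in Eq. (8) therefore costs at most $\sigma/\sqrt{2M}$.

The operator $\nu=L_{21}$ commutes with $\hat l$ and obeys $|\nu|\le\hat l$. It has mean $M\sigma$, variance $M(1-\sigma^2)/2$, and characteristic function $\langle e^{2i\tau\nu}\rangle=(\cos\tau+i\sigma\sin\tau)^{2M}$. Equation (6) gives

$$\langle(\hat l-\nu)(\hat l+\nu+3)\rangle=\tfrac32M(1-\sigma)^2 .$$

States with $\nu\ge M\sigma/2$ thus contribute at most $3/(2\sigma)$ to $\langle\hat l-\nu\rangle$. By Chebyshev's inequality, the other states have weight at most $2/(M\sigma^2)$. Replacing $\hat l$ by $\nu$ in Eq. (8) therefore costs at most $3\tau/\sigma+4/(M\sigma^2)$. For bounded $s$ and large $M\sigma^2$, we find

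$$Q_M^\beta=\cos\beta\;e^{-s^2\cos^2\beta}\cos(2M\sigma\tau)+O\big((M\sigma^2)^{-1/2}\big). \tag{12}$$

The envelope is Gaussian, as in one-axis twisting [16].

Our first main result is that the weakly coupled gas follows this rotor at any ratio $c_2/c_0$. *Let $c_0,c_2>0$, and define*

$$\chi=\frac1{M^2}\min_{\sum_nw_n=M}\Big[\frac{c_0}4\sum_{n,n'}J_{nn'}(w_n-w_{n'})^2+c_2\sum_nh_nw_n^2\Big],\qquad\mu=\frac{T+\sigma^2S}{MJ_*}. \tag{13}$$

*For every $M$ and $t\ge0$, the evolution of $\Psi_\beta$ under Eq. (4) satisfies*

$$\big|Q(t)-Q_M^\beta(\chi t)\big|\le132\,\kappa^2\mu\,\chi t+\sqrt{7\kappa\mu/M}. \tag{14}$$

The decay occurs at $\chi t\sim M^{-1/2}$. On this scale Eq. (5) makes the error $O(M^{-1/2}\ln M+\sigma^2M^{1/2})$. Thus Eq. (10) describes the unseeded gas, and Eq. (12) holds for $M^{-1/2}\ll\sigma\ll M^{-1/4}$.

To prove Eq. (14), we weight the orbitals so that the inhomogeneous part of the motion cancels to leading order. The minimizer of Eq. (13) obeys

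$$c_0\sum_{n'}J_{nn'}(w_n-w_{n'})+2c_2h_nw_n=2\chi M. \tag{15}$$

Dropping the first term of Eq. (13) gives a lower bound on $\chi$, and the trial weights $w_n=1$ give an upper bound:

$$c_2J_*\le\frac{c_2}{\sum_nh_n^{-1}}\le\chi\le\frac{c_2S}{M^2}\le c_2\kappa J_*. \tag{16}$$

Evaluating Eq. (15) at the smallest and largest weights then gives

$$0<w_n\le\kappa,\qquad|\tilde w_n|\le2c_2\kappa,\qquad\text{where }\tilde w_n=c_0(w_n-1). \tag{17}$$

Next we use conservation laws. Consider any state with the same $\langle H_{\rm f}\rangle$ and $\langle\mathbf L^2\rangle$ as $\Psi_\beta$, and put $\Theta=T+\sigma^2S=\mu MJ_*$. Equation (6) gives $\langle H_{\rm f}\rangle=c_2\Theta$. The second term of Eq. (4) is nonnegative, and the third is at least $-2c_2T$. Using $\bar c\ge2c_2$ and $S\le MT$, we obtain

$$\sum_{n\ne n'}J_{nn'}\langle d_{nn'}\rangle\le3\Theta,\qquad\langle\mathbf L^2\rangle\le\frac{3\Theta M^2}S\le3\mu M. \tag{18}$$

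These bounds control how far each orbital deviates from the average. For any real symmetric matrix $\Omega$ whose entries sum to zero,

$$\sum_{n,n'}\Omega_{nn'}\mathbf G_n\cdot\mathbf G_{n'}=4\,{\rm tr}\,\Omega-\sum_{n\ne n'}\Omega_{nn'}d_{nn'}. \tag{19}$$

Write $\delta\mathbf G_n=\mathbf G_n-\mathbf G/M$, and define the seminorm $\|\mathbf O\|_J^2=\sum J_{nn'}\langle\mathbf O_n\cdot\mathbf O_{n'}\rangle$. For real $|f_n|\le1$, let $\Omega$ be the matrix $f_nJ_{nn'}f_{n'}$ projected on both sides orthogonally to $(1,\dots,1)$. Then ${\rm tr}\,\Omega\le T$ and $-\Omega_{nn'}\le J_{nn'}+2\kappa J_*\le3\kappa J_{nn'}$. Equations (18) and (19), and the triangle inequality, give

$$\|f\,\delta\mathbf G\|_J^2\le13\kappa\Theta,\qquad\|f\,\mathbf L\|_J\le(\sqrt{13}+\sqrt3)\sqrt{\kappa\Theta}. \tag{20}$$

Now take $\Omega_{nn'}=(w_n-1)(w_{n'}-1)$, for which ${\rm tr}\,\Omega\le\kappa M$ and $-\Omega_{nn'}\le\kappa$. This gives

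$$\Big\langle\Big(\sum_n(w_n-1)\mathbf G_n\Big)^2\Big\rangle\le7\kappa\mu M. \tag{21}$$

We can now follow the weighted signal $Z_w=\sum_nw_nZ_{n,1}$. Define $Y_{nn'}=\frac12\sum_{b=2}^5\{L_{n,1b},Z_{n',b}\}$. The commutators $[L_{1b},Z_1]=iZ_b$ and $[Z_b,Z_1]=-iL_{1b}$ yield

$$R\equiv i[H_{\rm f}-\chi\mathbf L^2,Z_w]=\sum_{n,n'}\mathcal K_{nn'}Y_{nn'}+c_2\sum_nJ_{nn}w_nY_{nn},$$

$$\mathcal K_{nn'}=J_{nn'}(\tilde w_{n'}-\tilde w_n-2c_2w_n)+2\chi w_{n'} .$$

Equation (15) says precisely that $\sum_{n'}\mathcal K_{nn'}=0$. We may therefore replace $\mathbf Z_{n'}$ by $\delta\mathbf Z_{n'}$ in the first sum.

By the Cauchy–Schwarz inequality and Eqs. (17) and (20), each of the three terms of $\mathcal K$ containing $J$ contributes at most $40c_2\kappa^2\Theta$ to $|\langle R\rangle|$. By Eqs. (18) and (21), its last term contributes at most $2\sqrt{21\kappa}\,\chi\mu M$. Since $\|Y_{nn}\|=2$, the diagonal sum contributes at most $2c_2\kappa T$. Equation (16) gives $c_2\Theta\le\chi\mu M$, so in total

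$$|\langle R\rangle|\le132\,\kappa^2\mu M\chi .$$

Because $H_{\rm f}$ and $\mathbf L^2$ commute, we may evolve first with $\chi\mathbf L^2$ and then with $H_{\rm f}-\chi\mathbf L^2$. After the first step the state is permutation symmetric, so $\langle Z_w\rangle=MQ_M^\beta(\chi t)$. Equation (18) holds throughout the second step, which therefore changes $\langle Z_w\rangle$ by at most $132\kappa^2\mu M\chi t$. Equation (21) bounds the final difference between $\langle Z_w\rangle$ and $\langle Z_1\rangle$. This proves Eq. (14).

The constant in Eq. (14) is too large to be useful at $N=40$, but the ISW admits a much sharper bound. There $H_{\rm f}-c_2\mathbf L^2/L_{\rm ISW}$ commutes with $Z_1$, except for the term $-c_2\sum_n\mathbf L_n^2/(4L_{\rm ISW})$. The same argument with $w_n=1$ gives, for couplings of either sign,

$$\big|Q(t)-Q_M^\beta(c_2t/L_{\rm ISW})\big|\le|c_2|t/L_{\rm ISW}. \tag{22}$$

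Our second main result requires neither weak interactions nor large $N$. Write $H=H_*(g)-2c_2W_{P_0}$, where $g=g_2$ and

$$H_*(g)=H_0+g\sum_{i<j}\delta(x_i-x_j),\qquad W_O=\sum_{i<j}\delta(x_i-x_j)\,O_{ij}.$$

Here $O$ is any operator on antisymmetric pair spin states. We now take a confining trap and let $\Psi_0$ be the interacting ground state of $H_*(g)$ with $M$ atoms in each of $m=\pm1/2$. It is nondegenerate and is a singlet of these two components [17]. At $g=0$ it reduces to the state used above. As before, $\Psi_\beta=e^{-i\beta Z_2}\Psi_0$. The ground-state energy is $E(g)$, and $E'(g)$ is proportional to Tan's contact [18].

*Let the trap be the ISW, or a confining trap in which no other pattern of orbital occupations has the energy $E(0)$. Then, for every $M$ and all real $g$ outside a discrete set,*

$$Q(t)-Q_M^\beta(\chi t)\to0,\qquad\chi=\frac{c_2E'(g)}{M(M+1)}, \tag{23}$$

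*as $c_2\to0$, uniformly for bounded $c_2t$.* The condition on the trap holds when its level spacings are rationally independent, which is generic [19].

To derive Eq. (23), note that $H_*$ is SU(4) invariant. The state $\Psi_0$ is a highest-weight vector with populations $(M,M,0,0)$, so it generates a degenerate multiplet isomorphic to $\mathcal R_M$.

The only antisymmetric pair spin state in $\Psi_0$ is $\xi_0$. The Hellmann–Feynman theorem therefore gives $\langle W_O\rangle=E'(g)\langle\xi_0|O|\xi_0\rangle$. A singlet of $2M$ two-component atoms contains on average $M(M+1)/2$ antisymmetric pairs, so $\langle\sum_{i<j}O_{ij}\rangle=\frac12M(M+1)\langle\xi_0|O|\xi_0\rangle$.

Since $O$ is arbitrary, the same proportionality holds in every SU(4) rotation of $\Psi_0$. Expectation values in these coherent states determine an operator on the multiplet [20]. Within the multiplet, therefore,

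$$W_O=\frac{2E'(g)}{M(M+1)}\sum_{i<j}O_{ij}. \tag{24}$$

This is an exact quantum version of the single-mode approximation. On the multiplet $\sum_{i<j}X_{ij}=M^2-2M$, and Eq. (2) gives $\sum_{i<j}(P_0)_{ij}=[M(M+3)-\mathbf L^2]/4$. Hence $-2c_2W_{P_0}$ reduces to $\chi\mathbf L^2$ plus a constant.

Equation (23) now follows from Eq. (3), provided no other multiplet of energy $E(g)$ is coupled to ours. Suppose one is, with highest-weight vector $\Psi'$. Our multiplet is generated from $\Psi_0$ by lowering operators. Commuting these to the left annihilates $\langle\Psi'|$ and replaces $O$ by another pair operator. Thus $\langle\Psi'|W_O|\Psi_0\rangle\ne0$ for some $O$.

The operator $W_O$ changes only one antisymmetric pair. The populations of $\Psi'$ must therefore be $(M,M,0,0)$, $(M,M-1,1,0)$ or $(M-1,M-1,1,1)$. The first is excluded by nondegeneracy.

In the other two highest-weight sectors, the eigenvalues form analytic branches in $g$ [21]. These branches are nondecreasing, so only finitely many can meet $E(g)$ on a bounded interval. Their crossings with $E(g)$ are discrete unless a branch equals $E(g)$ identically. We exclude this by showing that every branch starting at $E(0)$ has slope greater than $E'(0)$.

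If the occupation pattern is unique, Eq. (4) shows that the excess slopes are eigenvalues of $\frac12\sum_{n\neq n'}J_{nn'}d_{nn'}$ outside $\mathcal R_M$. These are strictly positive.

For the ISW, first-order perturbation theory preserves each occupation pattern. The slope is

$$\frac1{L_{\rm ISW}}\Big[\sum_{i<j}(1-X_{ij})-\frac D2\Big],$$

where $D$ counts pairs sharing an orbital. The value of $\sum_{i<j}X_{ij}$ is the sum of column index minus row index over the boxes of the Young diagram. Relative to $(M,M,0,0)$, it falls by $M$ and by $2M+2$ in the two sectors. Pauli exclusion allows $D$ to exceed $M$ by at most $1$ and $4$, respectively. The excess slopes are thus at least $(M-\frac12)/L_{\rm ISW}$ and $2M/L_{\rm ISW}$. This proves Eq. (23).

We can now read off the decay characteristics. In both limits, the large-$N$ unseeded population and the envelope of the seeded oscillations are

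$$n_{\pm1/2}(t)=\tfrac12+\tfrac12\Phi(\sqrt M\chi t),\qquad A(t)=\tfrac12+\tfrac12\cos\beta\;e^{-M\chi^2t^2\cos^2\beta}. \tag{25}$$

Both curves begin as $A_0-\gamma t^\alpha$, with

$$\alpha=2,\qquad\gamma=N\chi^2\ \ \text{(unseeded)},\qquad\gamma=\tfrac14N\chi^2\cos^3\beta\ \ \text{(seeded)}. \tag{26}$$

The unseeded curve approaches $1/2$ as $3/(2N^2\chi^4t^4)$. For the rotated state of Ref. [10], Eq. (7) changes only the amplitude. Neither exponent depends on the trap. The level spacings matter only through the resonance conditions, and $\chi$ is fixed by orbital overlaps or by the contact.

Equation (13) also determines how $\gamma$ varies at weak coupling. It is nondecreasing in $c_0$, and $\chi\to c_2S/M^2$ for $c_0\gg c_2$. Here $S$ is the integral of the squared density of one component. For the ISW, the unseeded value is $\gamma\simeq Nc_2^2/L_{\rm ISW}^2$. For harmonic orbitals and $c_0\gg c_2$, the semicircle density gives $\gamma\to256c_2^2/(9\pi^4)$. Dilating any trap by a factor $L$ divides all $J_{nn'}$ by $L$. Hence $\gamma\propto L^{-2}$, while the shape of the curve is unchanged.

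## IV. Conclusion

We have derived the spin-mixing dynamics of a trapped spin-3/2 Fermi gas from its many-body Hamiltonian. At weak coupling, and separately at weak spin exchange with a finite background interaction, the gas behaves as one SO(5) rotor. Its unseeded signal is given by Eq. (9) and tends to ${}_1F_1(2;\frac12;-s^2)$, with a quadratic onset and a $t^{-4}$ tail. Seeded oscillations decay with a Gaussian envelope. The confinement changes only the rate $\chi$, which is given by Eq. (13) or Eq. (23).

These results assume no quadratic Zeeman field. They take the small-coupling limit before the large-$N$ limit, so they do not describe collisional damping at fixed coupling in a macroscopic cloud. For an exactly harmonic trap, or a resonant Pöschl–Teller well, the law is proved here only within the frozen-orbital model. Including the resonant collisions in those special traps remains open.

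## References

[1] C. K. Law, H. Pu, and N. P. Bigelow, Phys. Rev. Lett. **81** (1998) 5257.

[2] R. B. Diener and T.-L. Ho, arXiv:cond-mat/0608732.

[3] B. Evrard, A. Qu, J. Dalibard, and F. Gerbier, Phys. Rev. Lett. **126** (2021) 063401.

[4] J. S. Krauser et al., Science **343** (2014) 157.

[5] U. Ebling et al., Phys. Rev. X **4** (2014) 021011.

[6] Y. Dong and H. Pu, Phys. Rev. A **87** (2013) 043610.

[7] J. Xu, T. Feng, and Q. Gu, arXiv:1604.07933.

[8] C. Wu, J.-P. Hu, and S.-C. Zhang, Phys. Rev. Lett. **91** (2003) 186402.

[9] S. Li and Q. Gu, Ann. Phys. **475** (2025) 169952.

[10] S. Li and Q. Gu, Universal dynamics of a spin-3/2 Fermi gas in traps with distinct spectra, arXiv:2609.24211.

[11] M. E. Beverland et al., Phys. Rev. A **93** (2016) 051601(R).

[12] A. M. Rey, L. Jiang, M. Fleischhauer, E. Demler, and M. D. Lukin, Phys. Rev. A **77** (2008) 052305.

[13] M. A. Perlin, C. Qu, and A. M. Rey, Phys. Rev. Lett. **125** (2020) 223401.

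[14] T. Roscilde, T. Comparin, and F. Mezzacapo, arXiv:2302.09271 and arXiv:2303.00380.

[15] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press (1974), Ch. 6.

[16] M. Kitagawa and M. Ueda, Phys. Rev. A **47** (1993) 5138.

[17] E. Lieb and D. Mattis, Phys. Rev. **125** (1962) 164.

[18] M. Barth and W. Zwerger, Ann. Phys. **326** (2011) 2544.

[19] P. Mason and M. Sigalotti, Commun. Partial Differ. Equ. **35** (2010) 685.

[20] B. Simon, Commun. Math. Phys. **71** (1980) 247.

[21] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer (1976), Ch. VII, §§3–4.
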